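# What the lambda-value calculus models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plotkin's lambda-value calculus is usually considered unfit for denotational semantics on open terms, because the known models confuse some stuck terms with loops. The customary remedy is to change the calculus. We keep the calculus and construct a model that is fully abstract for weak normalisation in arbitrary contexts, open or closed. The model is a domain of functions, determined by three relations on a three-element set. It is effectively presentable and all its finite elements are lambda-definable. Its first-order elements are schedules of calls, a concurrent relative of sequential algorithms. Identifying stuck computations with divergent ones turns it into a fully abstract model of ordinary closed call-by-value. This proves a corrected form of two conjectures of García-Pérez and Nogueira. We also give a functional model that is adequate for full normal forms, and show that their notion of solvability has no decidable class of head normal forms.

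## 1. Introduction

The lambda-value calculus $\lambda_V$ [Plo75] is the reference calculus for call-by-value. A closed term either evaluates to an abstraction or runs forever. An open term can also get stuck. The standard example is $\mathbf B\equiv(\lambda y.\Delta)(x\,\mathbf I)\Delta$, where $\Delta\equiv\lambda x.xx$. It is irreducible because the operand $x\,\mathbf I$ is not a value, yet it diverges whichever closed value replaces $x$. The usual models give $\mathbf B$ the same meaning as the loop $\Omega\equiv\Delta\Delta$, so they cannot tell which terms normalise [PR99, Gue19].

Most work on this mismatch adds reduction rules that make $\mathbf B$ diverge [CG14, AG16, AG22]. García-Pérez and Nogueira [GN16] asked instead what $\lambda_V$ models as it stands. They argued that stuck terms carry information about the order in which calls are made. They described experiments that extract it: evaluate weakly, record whether the result is a value or is stuck, and continue by supplying values that may be open. In their Section 6 they made two conjectures:

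1. There are models with this separating power, resembling the sequential algorithms of [BC82].
2. Functional models can be obtained from them by a quotient that forgets sequentiality.

They also wanted these models to equate unsolvable terms of the same order. No non-trivial model does so (Proposition 7.2). We replace that requirement by full abstraction: two terms should have the same meaning exactly when no experiment separates them.

We show that both conjectures then hold. An experiment has three outcomes: divergence, a value, or a stuck term. We equip the set of outcomes with three relations and solve a domain equation among the functions that preserve them. The resulting model is fully abstract for $\lambda_V$ with no constants added. One of the three relations yields the quotient.

The main difficulty is to prove that the finite elements are definable. For closed evaluation, which has two outcomes, Laird did so by reducing all types to first order [Lai03, Lai05]. For the three outcomes of Boolean computation no such reduction exists, by Loader's undecidability theorem [Loa01]. Our case lies in between. An application evaluates its operand even if its operator is stuck, so a function may have several calls pending at once. A context can discover these calls only by making the function stuck, which cannot be undone. Lemma 5.3 overcomes this with a simulation in two passes.

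In summary, we contribute a fully abstract and effectively presentable model of $\lambda_V$ on open terms, a description of its first-order elements, and its functional quotient. For full normal forms, on which the solvability of [GN16] is based, we prove adequacy of a second model but not full abstraction.

The reader needs only elementary lambda calculus and domain theory. Sections 2 and 3 give the definitions and state the main theorems. Sections 4 to 6 prove them. Section 7 deals with full normal forms.

## 2. Overview of $\lambda_V$ on open terms

Terms are $M::=x\mid\lambda x.M\mid MM$. The *values* $V,W$ are the variables and the abstractions. We write $\mathbf I$ for $\lambda x.x$. The conversion $=_{\beta_V}$ is the congruence generated by the rule
$$(\lambda x.M)V\to[V/x]M .$$
*Weak reduction* applies this rule outside abstractions. A *weak normal form* (vwnf) $Z$ is either a value or a *neutral*, and the neutrals are generated by
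$$N::=xV\mid NZ\mid ZN .$$
Distinct weak redexes are disjoint, so weak reduction has the diamond property. Hence a term has at most one vwnf, and every weak strategy finds it. This includes the call-by-value strategy of [GN16, Sec. 7.1].

**Definition 2.1 (Outcome).** Let $O$ be the chain $\bot<\mathsf v<\top$. The outcome $\mathrm{out}(M)$ is $\bot$ if $M$ has no vwnf, $\mathsf v$ if its vwnf is a value, and $\top$ if its vwnf is a neutral.

**Definition 2.2 (Observational preorders).** We write $M\lesssim N$ iff, for every context $\mathbf C$, if $\mathbf C[M]$ has a vwnf then so has $\mathbf C[N]$. We write $M\lesssim_0N$ iff this holds for the contexts that close both terms.

The preorder $\lesssim_0$ is the usual one for call-by-value. The preorder $\lesssim$ also sees where a term is blocked. Indeed, a vwnf $Z$ has a subterm $xV$ outside abstractions iff $[\lambda u.\Omega/x]Z$ has no vwnf.

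**Example 2.3.** The following terms of [GN16, Sec. 4.1], with $V$ and $W$ closed, make the same two calls:
$$\mathbf L_1\equiv(xV)(yW),\qquad \mathbf L_2\equiv(\lambda z.z(yW))(xV),\qquad \mathbf L_3\equiv(\lambda z.(xV)z)(yW).$$
Closing contexts do not separate them. If we substitute $\lambda u.\Omega$ for $y$ and leave $x$ free, only $\mathbf L_2$ has a vwnf. If we exchange the roles of $x$ and $y$, only $\mathbf L_3$ has one. So the three terms are pairwise inequivalent for $\lesssim$.

Outcomes combine in sequence and in parallel:
$$a\,;b=\begin{cases}b&\text{if }a=\mathsf v\\ a&\text{otherwise,}\end{cases}\qquad\qquad a\wedge b=\begin{cases}\bot&\text{if }a=\bot\text{ or }b=\bot\\ \max(a,b)&\text{otherwise.}\end{cases}$$
If $M$ and $N$ have outcomes $a$ and $b$, and $u$ is fresh, then $(\lambda u.N)M$ has outcome $a\,;b$ and $(\lambda uw.\mathbf I)MN$ has outcome $a\wedge b$. Both operations are associative with unit $\mathsf v$. Note that $\wedge$ is not the minimum, since $\mathsf v\wedge\top=\top$.

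A *function context* has the form $(\lambda x_1\ldots x_n.[\ ])N_1\cdots N_k$ with $n,k\ge0$.

## 3. Introducing the model

### 3.1. Three relations

**Definition 3.1.** A *structure* is a directed-complete poset $(A,\le)$ with a preorder $\preceq$ and a ternary relation $S$ that contains every triple $(a,a,a)$. Both $\preceq$ and $S$ must be closed under directed joins. A *map* is a Scott-continuous function that preserves $\preceq$ and $S$.

Products are defined componentwise, and $\mathbf 1=\{*\}$ is the empty product. The structure $A\to B$ consists of the maps from $A$ to $B$. Its relations $\le$ and $\preceq$ are pointwise, and $S(f,g,h)$ holds iff $S(a,b,c)$ implies $S(fa,gb,hc)$. As usual for logical relations that contain the diagonal, this gives a cartesian closed category. Directed joins of maps are maps.

**Definition 3.2 (Computations).** The structure $TA$ has elements $\bot$, $\top$, and $\lfloor a\rfloor$ for $a\in A$.

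- The element $\bot$ is least, $\top$ is greatest, and $\lfloor a\rfloor\le\lfloor b\rfloor$ iff $a\le b$.
- We have $m\preceq n$ iff, whenever $m=\lfloor a\rfloor$, then $n=\lfloor b\rfloor$ with $a\preceq b$.
- The relation $S$ consists of $(\top,\top,\top)$, all triples $(m,\bot,\bot)$ and $(\bot,m,\bot)$, and the triples $(\lfloor a\rfloor,\lfloor b\rfloor,\lfloor c\rfloor)$ with $S(a,b,c)$.

We identify $O$ with $T\mathbf 1$, and write $|m|\in O$ for the *kind* of $m\in TA$. The kind is eventually constant along a directed set, so the two relations on $TA$ are closed under directed joins.

In words, $\le$ says that a term terminates at least as often as another. The preorder $\preceq$ says that it returns a value at least as often. The relation $S$ expresses Berry's stability [Ber78]. Each relation excludes a function that the other two allow:

- $\le$ excludes the function that sends $\top$ to $\bot$ and fixes the other outcomes.
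- $\preceq$ excludes the function that sends $\top$ to $\mathsf v$ and fixes the other outcomes.
- $S$ excludes the binary function that gives $\top$ unless both arguments are $\bot$, and $\bot$ in that case.

We use three operations on computations:

- The unit $a\mapsto\lfloor a\rfloor$.
- The operation $\mathrm{bind}$, with $\mathrm{bind}(\lfloor a\rfloor,f)=fa$, $\mathrm{bind}(\bot,f)=\bot$ and $\mathrm{bind}(\top,f)=\top$.
- The pairing $TA\times TB\to T(A\times B)$. It gives $\bot$ if either argument is $\bot$, gives $\lfloor(a,b)\rfloor$ on $\lfloor a\rfloor$ and $\lfloor b\rfloor$, and gives $\top$ otherwise.

These are maps. Continuity and preservation of $\preceq$ are immediate. For $S$, if a triple of computations among the arguments has the form $(m,\bot,\bot)$ or $(\bot,m,\bot)$, then the triple of results has the same form. Otherwise each such triple has a single kind, and the claim follows from the definitions. In particular, $T$ is a locally continuous functor, and $;$ and $\wedge$ are maps.

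### 3.2. The domain

Put $D_0=\mathbf 1$ and $D_{n+1}=D_n\to TD_n$. Define maps $i_n:D_n\to D_{n+1}$ and $j_n:D_{n+1}\to D_n$ by
$$i_0(*)=\lambda x.\bot,\qquad j_0(g)=*,\qquad i_{n+1}(f)=Ti_n\circ f\circ j_n,\qquad j_{n+1}(g)=Tj_n\circ g\circ i_n .$$
Then $j_ni_n=\mathrm{id}$ and $i_nj_n\le\mathrm{id}$.

Let $D$ be the inverse limit along the $j_n$, with componentwise relations. Let $\pi_n:D\to D_n$ and $\iota_n:D_n\to D$ be the canonical projections and embeddings. The maps $p_n=\iota_n\pi_n$ form an increasing chain whose join is the identity.

Scott's construction [SP82] gives mutually inverse functions between $D$ and $D\to TD$. One sends $d$ to $\bigsqcup_nT\iota_n\circ\pi_{n+1}(d)\circ\pi_n$. The other sends $f$ to the element whose component at level $n+1$ is $T\pi_n\circ f\circ\iota_n$. They are a directed join of maps and a tuple of maps respectively, so both are maps. We therefore identify the structures $D$ and $D\to TD$. Then $\iota_0(*)=\lambda x.\bot$, and
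$$\pi_{n+1}(d)=T\pi_n\circ d\circ\iota_n,\qquad\qquad\iota_{n+1}(f)=T\iota_n\circ f\circ\pi_n. \tag{1}$$

The elements $\iota_n(a)$ are called *finite*. Each $D_n$ is a finite structure that can be computed from $n$, together with $i_n$ and $j_n$. In this sense $D$ is effectively presentable.

For $m,n\in TD$ define
$$m\cdot n=\begin{cases}fa&\text{if }m=\lfloor f\rfloor\text{ and }n=\lfloor a\rfloor\\ \bot&\text{if }m=\bot\text{ or }n=\bot\\ \top&\text{otherwise.}\end{cases}$$
This is pairing followed by $\mathrm{bind}$, so it is a map. An environment $\rho$ sends variables to $D$, and terms are interpreted in $TD$:
$$[\![x]\!]\rho=\lfloor\rho x\rfloor,\qquad[\![\lambda x.M]\!]\rho=\lfloor a\mapsto[\![M]\!]\rho[x:=a]\rfloor,\qquad[\![MN]\!]\rho=[\![M]\!]\rho\cdot[\![N]\!]\rho .$$
By cartesian closure, $[\![M]\!]$ is a map in the free variables of $M$. A value always denotes some $\lfloor a\rfloor$. Hence the substitution lemma holds for values, and convertible terms have the same denotation.

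Let $\hat e=\lambda x.\top$, the greatest element of $D$. Let $\rho_e$ be the environment that sends every variable to $\hat e$. We can now state the main results.

**Theorem 3.3 (Adequacy).** For every term $M$, the kind of $[\![M]\!]\rho_e$ is $\mathrm{out}(M)$.

**Theorem 3.4 (Definability).** Fix a variable $e$. For every finite $d\in D$ there is a value $V$, with no free variable other than $e$, such that $[\![V]\!]\rho_e=\lfloor d\rfloor$.

**Theorem 3.5 (Full abstraction).** For all terms $M$ and $N$:

1. $M\lesssim N$ iff $[\![M]\!]\rho\le[\![N]\!]\rho$ for all $\rho$.
2. $M\lesssim_0N$ iff $[\![M]\!]\rho\preceq[\![N]\!]\rho$ for all $\rho$.

## 4. Adequacy

We use the standard method of formal approximation [Pit96], carried out level by level.

A relation $\lhd$ between a structure $A$ and values extends to $TA$ and terms. We put $m\lhd M$ in three cases:

- $m=\bot$;
- $m=\top$ and the vwnf of $M$ is a neutral;
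- $m=\lfloor a\rfloor$ and the vwnf of $M$ is a value $V$ with $a\lhd V$.

Let $*\lhd_0V$ for all $V$. Let $f\lhd_{n+1}V$ iff $a\lhd_nW$ implies $fa\lhd_nVW$. For $d\in D$, let $d\lhd V$ iff $\pi_nd\lhd_nV$ for all $n$.

**Lemma 4.1.** We have $d\lhd V$ iff $a\lhd W$ implies $da\lhd VW$.

*Proof.* A simultaneous induction on $n$ shows that
$$a\lhd_nV\ \Rightarrow\ i_na\lhd_{n+1}V,\qquad\qquad b\lhd_{n+1}V\ \Rightarrow\ j_nb\lhd_nV .$$
The base case is trivial, and the step only unfolds $i_{n+1}$ and $j_{n+1}$. It follows that $a\lhd_nW$ implies $\iota_na\lhd W$. Since vwnfs are unique, $m\lhd M$ holds iff $T\pi_nm\lhd_nM$ for all $n$.

Suppose that the right-hand side of the lemma holds, and let $a\lhd_nW$. Then $d(\iota_na)\lhd VW$. By (1), $\pi_{n+1}(d)(a)\lhd_nVW$. Hence $d\lhd V$.

Conversely, let $d\lhd V$ and $a\lhd W$. For $k\ge n$, equation (1) gives $T\pi_k(d(p_ka))\lhd_kVW$, and so $T\pi_n(d(p_ka))\lhd_nVW$. As $k$ grows, the left-hand elements form a chain in the finite poset $TD_n$. By continuity the chain reaches $T\pi_n(da)$. Hence $da\lhd VW$. ∎

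*Proof of Theorem 3.3.* Under $\rho_e$ a value has kind $\mathsf v$, and by induction a neutral denotes $\top$. This proves the theorem when $M$ has a vwnf. It remains to show that $M$ has a vwnf when $[\![M]\!]\rho_e\ne\bot$.

Let $\theta$ be a substitution of values such that $\rho x\lhd\theta x$ for all $x$. We prove $[\![M]\!]\rho\lhd\theta M$ by induction on $M$. The variable case is the hypothesis. The abstraction case follows from Lemma 4.1, because $\lhd$ is closed under weak expansion.

For an application, we may assume that neither part denotes $\bot$, so both parts have a vwnf. If both denotations have kind $\mathsf v$, Lemma 4.1 applies. Otherwise the application denotes $\top$ and one of the two vwnfs is a neutral. The application of one vwnf to the other is then a neutral too.

Finally, $\hat e\lhd x$ for every variable $x$, because $xW$ is a neutral. Taking for $\theta$ the identity gives $[\![M]\!]\rho_e\lhd M$. ∎

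## 5. Towards the Definability Theorem

We first work in a typed metalanguage in the style of [Mog91]. Its types are
$$A::=\mathbf 1\mid A\times A\mid A\to A\mid TA .$$
Its terms are the simply typed terms with constants for the unit of $T$, for $\mathrm{bind}$, for $\bot,\top\in O$, and for $\wedge$. Every type denotes a finite structure, and each $D_n$ is a type. An element is *expressible* if a closed term of the metalanguage denotes it.

We prove that all elements are expressible, first at first order (Section 5.1) and then at all types (Sections 5.2 and 5.3). Section 5.4 translates the result into $\lambda_V$.

### 5.1. First-order maps are schedules

Fix a map $f:O^n\to O$. The letters $\sigma,\tau$ range over repetition-free sequences of indices in $\{1,\dots,n\}$. The empty sequence is $\varepsilon$. We use the following notation, for $y\in O^n$.

- For $\sigma=i_1\ldots i_k$, put $y\langle\sigma\rangle=y_{i_1};\cdots;y_{i_k}$. In particular $y\langle\varepsilon\rangle=\mathsf v$.
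- The vector $\chi_\sigma$ is $\mathsf v$ on the indices in $\sigma$ and $\top$ elsewhere. Put $f[\sigma]=f(\chi_\sigma)$.
- The vector $y^I$ is $y$ with the coordinates in the set $I$ replaced by $\bot$.

We say that $f$ *calls* $i$ *after* $\sigma$ if $i\notin\sigma$ and $f(\chi_\sigma^{\{i\}})=\bot$. By monotonicity, $f$ then calls $i$ after every sequence that contains the entries of $\sigma$ and not $i$.

A *schedule* of $f$ is a sequence in which every entry is called after the entries that precede it. The set $\mathrm{Sch}(f)$ of schedules contains $\varepsilon$ and is closed under prefixes.

**Lemma 5.1.** Let $J$ be the set of indices that $f$ calls after $\sigma$.

1. If $f[\sigma]=\mathsf v$, then $J$ is empty.
2. If $y\langle\sigma\rangle=\mathsf v$ and $y_i\ne\mathsf v$ for all $i\in J$, then $f(y)=f[\sigma]\wedge\bigwedge_{i\in J}y_i$.
3. For all $y$, we have $f(y)=\min_{\tau\in\mathrm{Sch}(f)}\big(y\langle\tau\rangle\,;f[\tau]\big)$.

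*Proof.* (1) For $i\notin\sigma$ we have $\chi_\sigma\preceq\chi_\sigma^{\{i\}}$, so $f(\chi_\sigma^{\{i\}})=\mathsf v$.

(2) We have $y\le\chi_\sigma$. If $f[\sigma]=\bot$, or $y_i=\bot$ for some $i\in J$, both sides are $\bot$ by monotonicity. Otherwise $y_i=\top$ for $i\in J$, and by (1) the right-hand side is $f[\sigma]$.

For any vector $w$, the triple $(w^I,w^{I'},w^{I\cup I'})$ is in $S$. So if $f(w^I)$ and $f(w^{I'})$ differ from $\bot$, both equal $f(w^{I\cup I'})$. Let $I$ be the set of indices outside $\sigma$ and $J$. For each $i\in I$ we have $f(\chi_\sigma^{\{i\}})\ne\bot$. Adding these indices one at a time gives $f(\chi_\sigma^I)=f[\sigma]\ne\bot$.

Now $y^I=\chi_\sigma^I$, and $y^I\le y$, so $f(y)\ne\bot$. The same property of $S$, with $I'$ empty, gives $f(y)=f(y^I)=f[\sigma]$.

(3) Let $\tau$ be a schedule. If $y\langle\tau\rangle=\mathsf v$, then $y\le\chi_\tau$ and so $f(y)\le f[\tau]$. If $y\langle\tau\rangle=\bot$, then $y\le\chi_{\tau'}^{\{i\}}$ for some prefix $\tau'i$ of $\tau$, and so $f(y)=\bot$. Hence $f(y)$ is below every term of the minimum.

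Now take a schedule $\sigma$ of maximal length with $y\langle\sigma\rangle=\mathsf v$. Then (2) applies. Either $f(y)=f[\sigma]$, or $y_i=\bot$ for some $i$ called after $\sigma$. So the bound is attained at $\sigma$ or at $\sigma i$. ∎

We say that $f$ *returns* if it takes the value $\mathsf v$. A schedule $\sigma$ is *complete* if $f[\sigma]=\mathsf v$.

**Lemma 5.2.** Every map $f:O^n\to O$ is expressible. More precisely:

1. If $f$ does not return, then $f(y)=\bigwedge_{\sigma\in\mathrm{Sch}(f)}(y\langle\sigma\rangle\,;f[\sigma])$.
2. If $f$ returns, then $f[\sigma]\ne\bot$ for all $\sigma$, and $f(y)=\bigwedge_{\sigma\in\mathrm{Sch}(f)}y\langle\sigma\rangle$. Complete schedules exist and all have the same set of entries, the *support* of $f$. Moreover, $f(y)=\mathsf v$ iff $y$ is $\mathsf v$ on the support.

*Proof.* (1) The terms in Lemma 5.1(3) all lie in $\{\bot,\top\}$, where $\wedge$ is the minimum.

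(2) Every vector is $\preceq(\mathsf v,\dots,\mathsf v)$, so $f(\mathsf v,\dots,\mathsf v)=\mathsf v$. By monotonicity $f[\sigma]\ne\bot$ for all $\sigma$. By Lemma 5.1(3) there is a complete schedule $\sigma$.

Every schedule has its entries in $\sigma$. Otherwise its first entry outside $\sigma$ would be called after $\sigma$, against Lemma 5.1(1). In particular all complete schedules have the same entries.

If $y$ is $\mathsf v$ on $\sigma$, then $\chi_\sigma\preceq y$, so $f(y)=\mathsf v$. The converse follows from Lemma 5.1(3). That lemma also shows that $f(y)=\bot$ iff $y\langle\tau\rangle=\bot$ for some schedule $\tau$. These two facts give the formula. ∎

In words, a first-order map is an algorithm that issues further calls as earlier calls return. If it has only one maximal schedule, it is sequential. The map $y_1\wedge y_2$ has two.

### 5.2. Simulating a second-order map

We write $A\trianglelefteq B$ if there are expressible maps $s:A\to B$ and $r:B\to A$ with $r\circ s=\mathrm{id}$. A type is *basic* if it is a finite product of types $O^k\to O$.

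**Lemma 5.3 (Simulation).** For every $n$ there is a basic type $B$ such that $\big((O^n\to O)\to O\big)\trianglelefteq B$.

We must reconstruct $\Phi(f)$ from first-order information about $\Phi$. The idea is to run $\Phi$ on a stand-in for $f$ that makes the calls $f$ is already known to make. At the limit of this knowledge the stand-in consults $f$. Every new call that $f$ makes restarts the simulation with more knowledge.

To consult $f$ about one schedule we must stop it from following the others. Passing $\top$ would do this, but it would spoil the result when $\Phi(f)=\mathsf v$. A first pass therefore computes an outcome that can safely be passed instead.

*Proof.* A *plan* is a non-empty prefix-closed set $K$ of repetition-free sequences. There are finitely many plans. The map $s$ sends $\Phi$ to the family of first-order maps
$$G_\sigma(z)=\Phi\big(\lambda y.\,y\langle\sigma\rangle\,;z\big),\qquad\qquad H_K\big((z_\sigma)_{\sigma\in K}\big)=\Phi\Big(\lambda y.\bigwedge_{\sigma\in K}(y\langle\sigma\rangle\,;z_\sigma)\Big).$$

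Write $f\{\sigma\mid i\mapsto a_i\}$ for $f$ applied to the vector that is $\mathsf v$ on $\sigma$ and $a_i$ at each $i\notin\sigma$. The first pass is
$$X_\sigma=G_\sigma\big(f\{\sigma\mid i\mapsto X_{\sigma i}\}\big).$$
The second pass defines two families $R_K$ and $Q_K$. For $U$ standing for $R$ or $Q$, and for $\sigma\in K$, put
$$t^U_{K,\sigma}=f\{\sigma\mid i\mapsto a_i\},\qquad\text{where }a_i=\begin{cases}X_\varepsilon&\text{if }\sigma i\in K\\ U_{K\cup\{\sigma i\}}&\text{otherwise.}\end{cases}$$
Then put
$$R_K=H_K(\mathsf v,\dots,\mathsf v)\wedge\bigwedge_{\sigma\in K}t^R_{K,\sigma},\qquad\qquad Q_K=H_K\big((t^Q_{K,\sigma}\,;R_K)_{\sigma\in K}\big).$$

Sequences and plans grow at each recursive use. So these equations unfold to finite terms of the metalanguage in the variables $G_\sigma$, $H_K$ and $f$. Let $r$ send the family $(G_\sigma,H_K)$ to $\lambda f.Q_{\{\varepsilon\}}$.

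Fix $\Phi$ and $f$, and put $o=\Phi(f)$. We prove that $Q_{\{\varepsilon\}}=o$. All inductions go from longer sequences and larger plans to shorter and smaller ones.

**Case $o=\mathsf v$.** If $f$ does not return, then $f\preceq g$ for every $g$. So $\Phi$ is constantly $\mathsf v$, and $Q_{\{\varepsilon\}}=\mathsf v$.

Suppose that $f$ returns. Consider only sequences and plans whose entries lie in the support of $f$. For these, the stand-ins $\lambda y.\,y\langle\sigma\rangle$ and $\lambda y.\bigwedge_{\sigma\in K}y\langle\sigma\rangle$ are $\succeq f$. Hence $G_\sigma(\mathsf v)=H_K(\mathsf v,\dots,\mathsf v)=\mathsf v$. Also, $f$ gives $\mathsf v$ on every vector that is $\mathsf v$ on the support. Induction now gives $X_\sigma=\mathsf v$, then $R_K=\mathsf v$, and then $Q_K=\mathsf v$.

**Case $o\ne\mathsf v$.** We prove three claims.

*Claim 1. For $\sigma\in\mathrm{Sch}(f)$ we have $X_\sigma\ne\mathsf v$. If $o=\top$, then $X_\sigma=\top$.*

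Put $z=f\{\sigma\mid i\mapsto X_{\sigma i}\}$ and $g=\lambda y.\,y\langle\sigma\rangle\,;z$, so that $X_\sigma=\Phi(g)$. If $i$ is called after $\sigma$, then $\sigma i$ is a schedule and the induction hypothesis applies to $X_{\sigma i}$. By Lemma 5.1(2),
$$z=f[\sigma]\wedge\bigwedge_{i\text{ called after }\sigma}X_{\sigma i}.$$
If $z\ne\mathsf v$, then $g$ does not return. If $z=\mathsf v$, then $\sigma$ is complete. In both cases $g\preceq f$, so $X_\sigma\preceq o$, and hence $X_\sigma\ne\mathsf v$.

If $o=\top$, the displayed equation and Lemma 5.1(1) give $z=f[\sigma]$. Then $g\ge f$ by Lemma 5.1(3), so $X_\sigma=\top$. This proves Claim 1.

The other two claims concern plans $K\subseteq\mathrm{Sch}(f)$. Call $\sigma\in K$ *unfinished* if some schedule $\sigma i$ lies outside $K$. Suppose that $U_{K\cup\{\sigma i\}}=o$ for every such $\sigma i$, as the induction hypothesis will ensure. By Claim 1, no entry $a_i$ at a called index is $\mathsf v$, and all these entries are $\top$ if $o=\top$. So Lemma 5.1(1) and (2) give the following facts for $\sigma\in K$.

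- **(a)** If $o=\top$, or $\sigma$ is complete, then $t^U_{K,\sigma}=f[\sigma]$.
- **(b)** If $o=\bot$, then $t^U_{K,\sigma}\in\{f[\sigma],\bot\}$, and it is $\bot$ when $\sigma$ is unfinished.

*Claim 2. If $K\subseteq\mathrm{Sch}(f)$ contains a complete schedule, then $R_K=o$.*

Here $f$ returns. Put $g=\lambda y.\bigwedge_{\sigma\in K}y\langle\sigma\rangle$, so that $H_K(\mathsf v,\dots,\mathsf v)=\Phi(g)$.

Let $o=\top$. By Lemma 5.2(2), $g(y)=\bot$ implies $f(y)=\bot$. Since $K$ contains a complete schedule, $g(y)=\mathsf v$ implies $f(y)=\mathsf v$. So $g\ge f$ and $\Phi(g)=\top$. By (a) and Lemma 5.2(2), no other conjunct of $R_K$ is $\bot$. Hence $R_K=\top$.

Let $o=\bot$. If $K=\mathrm{Sch}(f)$, then $g=f$ and $\Phi(g)=\bot$. Otherwise some $\sigma\in K$ is unfinished, and $t^R_{K,\sigma}=\bot$ by (b). In both cases $R_K=\bot$.

*Claim 3. If $K\subseteq\mathrm{Sch}(f)$, then $Q_K=o$.*

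Put $z_\sigma=t^Q_{K,\sigma}\,;R_K$ and $g=\lambda y.\bigwedge_{\sigma\in K}(y\langle\sigma\rangle\,;z_\sigma)$, so that $Q_K=\Phi(g)$. If $\sigma$ is complete, then $z_\sigma=R_K=o$ by (a) and Claim 2. Otherwise $z_\sigma=t^Q_{K,\sigma}\ne\mathsf v$. So $g$ takes its values in $\{\bot,\top\}$.

Let $o=\top$. By (a), $z_\sigma=\bot$ only if $f[\sigma]=\bot$. By Lemma 5.1(3), $g(y)=\bot$ then implies $f(y)=\bot$. So $g\ge f$ and $Q_K=\top$.

Let $o=\bot$. Then $z_\sigma=\bot$ whenever $\sigma$ is unfinished or $f[\sigma]\ne\top$. We show that $g\le f$. Suppose $f(y)\ne\top$. By Lemma 5.1(3) there is a schedule $\tau$ with $y\langle\tau\rangle\,;f[\tau]\ne\top$. Let $\sigma$ be the longest prefix of $\tau$ that lies in $K$. Then $y\langle\sigma\rangle\ne\top$, and there are three possibilities:

- $y\langle\sigma\rangle=\bot$;
- $y\langle\sigma\rangle=\mathsf v$ and $\sigma\ne\tau$, so that $\sigma$ is unfinished;
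- $y\langle\sigma\rangle=\mathsf v$ and $\sigma=\tau$, so that $f[\sigma]\ne\top$.

In each of them $y\langle\sigma\rangle\,;z_\sigma=\bot$, and so $g(y)=\bot$. Hence $g\le f$ and $Q_K=\bot$.

Claim 3 for the plan $\{\varepsilon\}$ completes the proof. ∎

The next example shows that the first pass is not enough.

**Example 5.4.** Take $f(y)=y_1\wedge y_2$ and $\Phi(g)=g(g(\top,\bot),\top)$. Then $\Phi(f)=\bot$, because $f$ calls both arguments at once. Every stand-in of the first pass starts with at most one call, and one finds $X_\varepsilon=\top$.

In the second pass, the stand-in for $K=\{\varepsilon,1,2\}$ makes both calls, so $Q_K=\bot$. This divergence is passed through $f$ to $Q_{\{\varepsilon,1\}}$, and from there to $Q_{\{\varepsilon\}}$.

### 5.3. All types

**Proposition 5.5.** Every element of every type is expressible.

*Proof.* By Lemma 5.2 all elements of a basic type are expressible. So it suffices to show that every type is $\trianglelefteq$ a basic type. The relation $\trianglelefteq$ is transitive and is preserved by $\times$, and by $\to$ in both arguments. We use induction on types. The cases of $\mathbf 1$ and of products are clear.

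For $TA$, we first define an expressible map $\mu_A:TA\to A$ with $\mu_A\lfloor a\rfloor=a$, by induction on $A$:
$$\mu_{\mathbf 1}m=*,\qquad\mu_{TA}m=\mathrm{bind}(m,\mathrm{id}),\qquad\mu_{A\to B}m=\lambda a.\,\mu_B\big(T(\lambda f.fa)\,m\big),$$
and componentwise for products. The maps $m\mapsto(|m|,\mu_Am)$ and $(o,a)\mapsto\mathrm{bind}(o,\lambda u.\lfloor a\rfloor)$ then show that $TA\trianglelefteq O\times A$. The type $O$ is isomorphic to the basic type $O^0\to O$.

For $A\to B$ we may assume that $A$ and $B$ are basic. By currying, and by distributing $\to$ over the factors of $B$, it suffices to treat one factor of $A$ and one of $B$ at a time. For some basic $B'$, Lemma 5.3 gives
$$(O^n\to O)\to(O^k\to O)\ \cong\ O^k\to\big((O^n\to O)\to O\big)\ \trianglelefteq\ O^k\to B'.$$
The last type is isomorphic to a basic type. All the isomorphisms used are expressible. ∎

### 5.4. Back to $\lambda_V$

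In this subsection a closed abstraction also stands for the element of $D$ that it denotes. For each type $A$ we define when $d\in D$ *realises* $a\in A$, written $d\Vdash a$.

- Every $d$ realises $*$.
- $d\Vdash(a,b)$ iff $d(\lambda xy.x)=\lfloor c\rfloor$ and $d(\lambda xy.y)=\lfloor c'\rfloor$, with $c\Vdash a$ and $c'\Vdash b$.
- $d\Vdash f$ iff $c\Vdash a$ implies $dc=\lfloor c'\rfloor$ with $c'\Vdash fa$.
- For $m\in TA$, $d\Vdash m$ iff $d\,\mathbf I$ has the same kind as $m$ and, if $m=\lfloor a\rfloor$, then $d\,\mathbf I=\lfloor c\rfloor$ with $c\Vdash a$.

The constants of the metalanguage have the following realisers, when the variable $e$ denotes $\hat e$. Note that $\Omega$ denotes $\bot$, by Theorem 3.3.

| Constant | Realiser |
|---|---|
| $*$ | $\mathbf I$ |
| pairing of elements | $\lambda abz.zab$ |
| projections | $\lambda p.p(\lambda xy.x)$ and $\lambda p.p(\lambda xy.y)$ |
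| unit of $T$ | $\lambda au.a$ |
| $\mathrm{bind}$ (curried) | $\lambda mfu.f(m\,\mathbf I)\,\mathbf I$ |
| $\bot$ and $\top$ | $\lambda u.\Omega$ and $e$ |
| $\wedge$ (curried) | $\lambda abu.(\lambda vw.\mathbf I)(a\,\mathbf I)(b\,\mathbf I)$ |

Erase the types from a term of the metalanguage and replace each constant by its realiser. By induction on the term, when its variables are given realisers, the result denotes some $\lfloor c\rfloor$ where $c$ realises the denotation of the original term. So, by Proposition 5.5, every element of every type has a realiser defined by a term with no free variable other than $e$.

*Proof of Theorem 3.4.* Define closed terms
$$\mathsf{dec}_0\equiv\lambda dx.\Omega,\qquad\qquad\mathsf{dec}_{n+1}\equiv\lambda dx.\,\mathsf{dec}_n(d\,(\mathsf{enc}_nx)\,\mathbf I),$$
$$\mathsf{enc}_0\equiv\mathbf I,\qquad\qquad\mathsf{enc}_{n+1}\equiv\lambda dyu.\,\mathsf{enc}_n(d\,(\mathsf{dec}_ny)).$$
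We prove two statements by induction on $n$:

- If $d\Vdash a\in D_n$, then $\mathsf{dec}_nd=\lfloor\iota_na\rfloor$.
- For every $d\in D$, $\mathsf{enc}_nd=\lfloor c\rfloor$ with $c\Vdash\pi_nd$.

Both are immediate for $n=0$.

Let $d\Vdash f\in D_{n+1}$ and $x\in D$. Then $d(\mathsf{enc}_nx)$ returns a realiser of $f(\pi_nx)$. So the body of $\mathsf{dec}_{n+1}$ denotes $T\iota_n(f(\pi_nx))$. By (1) this is $\iota_{n+1}(f)(x)$.

Let $d\in D$ and $y\Vdash a\in D_n$. Then $d(\mathsf{dec}_ny)$ denotes $d(\iota_na)$. So $\lambda u.\,\mathsf{enc}_n(d(\mathsf{dec}_ny))$ realises $T\pi_n(d(\iota_na))$. By (1) this is $\pi_{n+1}(d)(a)$.

Now let $a\in D_n$, and let $M$ define a realiser of $a$. Then $\mathsf{dec}_nM$ denotes $\lfloor\iota_na\rfloor$ under $\rho_e$. By Theorem 3.3 it reduces to a value, which has the same denotation and no new free variables. ∎

## 6. Full abstraction and the functional quotient

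We write $m\cdot\vec a$ for $m\cdot\lfloor a_1\rfloor\cdots\lfloor a_r\rfloor$.

**Lemma 6.1.** Let $\sqsubseteq$ be $\le$ or $\preceq$. If $m\not\sqsubseteq n$ in $TD$, then there is a sequence $\vec a$ of finite elements such that $|m\cdot\vec a|\not\sqsubseteq|n\cdot\vec a|$ in $O$.

*Proof.* Since $\sqsubseteq$ is closed under directed joins, $T\pi_km\not\sqsubseteq T\pi_kn$ for some $k$. We use induction on $k$.

If $|m|\not\sqsubseteq|n|$, take the empty sequence. Otherwise $m=\lfloor f\rfloor$ and $n=\lfloor g\rfloor$, with $\pi_kf\not\sqsubseteq\pi_kg$. So $k>0$. The relation is pointwise, so by (1) there is $a\in D_{k-1}$ with
$$T\pi_{k-1}(f(\iota_{k-1}a))\not\sqsubseteq T\pi_{k-1}(g(\iota_{k-1}a)).$$
Take $\iota_{k-1}a$ as the first element, and apply the induction hypothesis. ∎

*Proof of Theorem 3.5.* Let $\sqsubseteq$ be $\le$ in part 1 and $\preceq$ in part 2.

Suppose that $[\![M]\!]\rho\sqsubseteq[\![N]\!]\rho$ for all $\rho$. Abstraction and application preserve this property, so it holds for $\mathbf C[M]$ and $\mathbf C[N]$. By adequacy, $\mathrm{out}(\mathbf C[M])\sqsubseteq\mathrm{out}(\mathbf C[N])$. In part 1 this gives $M\lesssim N$. In part 2 it gives $M\lesssim_0N$, because a closed term never has outcome $\top$.

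Conversely, suppose that $[\![M]\!]\rho\not\sqsubseteq[\![N]\!]\rho$. By continuity we may replace $\rho$ with $p_k\circ\rho$ for some $k$, so that its values are finite. Choose $\vec a$ by Lemma 6.1. Let $\vec x$ list the free variables of $M$ and $N$, and let $e$ be fresh. By Theorem 3.4 there are values $\vec V$ and $\vec W$ that define $\rho\vec x$ and $\vec a$. Put
$$\mathbf F\equiv(\lambda\vec x.[\ ])\,\vec V\,\vec W .$$
By adequacy, $\mathrm{out}(\mathbf F[M])\not\sqsubseteq\mathrm{out}(\mathbf F[N])$.

In part 1 there are two possibilities. If the second outcome is $\bot$, then $\mathbf F$ refutes $M\lesssim N$. Otherwise the outcomes are $\top$ and $\mathsf v$, and $(\lambda u.\Omega)\mathbf F$ refutes it.

In part 2 the first outcome is $\mathsf v$ and the second is not. The context $\mathbf C\equiv(\lambda e.\mathbf F)(\lambda u.\Omega)$ closes both terms. Each of $\hat e$ and $\lambda x.\bot$ is $\preceq$ the other, and denotations preserve $\preceq$. So $\mathbf C[M]$ has outcome $\mathsf v$ and $\mathbf C[N]$ does not. Being closed, $\mathbf C[N]$ has no vwnf. ∎

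The proof shows that the experiments of [GN16] suffice.

**Corollary 6.2.** We have $M\lesssim N$ iff $\mathrm{out}(\mathbf F[M])\le\mathrm{out}(\mathbf F[N])$ for all function contexts $\mathbf F$ whose operands are values.

It also gives the conjectured quotient. Let $\approx$ be the equivalence induced by $\preceq$.

**Corollary 6.3.** The quotient $D/{\approx}$ is a functional model that is fully abstract for closed call-by-value.

*Proof.* In $TD/{\approx}$ the elements $\bot$ and $\top$ form one class, which is least. So $TD/{\approx}$ is the lifting of $D/{\approx}$. Since $\preceq$ is pointwise and is preserved by application, each element of $D/{\approx}$ is determined by the function it induces from $D/{\approx}$ to this lifting. Full abstraction is Theorem 3.5(2). ∎

For example, $\mathbf L_1$, $\mathbf L_2$ and $\mathbf L_3$ have three different denotations in $D$ and one in the quotient. The same quotient identifies $\mathbf B$ with $\Omega$.

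## 7. Normal forms and $\lambda_V$-solvability

A term $M$ is *$\lambda_V$-solvable* [GN16] if $\mathbf F[M]$ converts to a $\beta_V$-normal form for some function context $\mathbf F$. Its *order* is the largest number of leading lambdas in a term to which it converts, or $\omega$ if there is no largest. The model $D$ does not look under the lambdas of a stuck term, so it does not decide these notions. A variant of it is adequate for normal forms.

### 7.1. A functional model for normal forms

For a directed-complete poset $A$, let $T'A$ consist of a least element $\bot$, the elements $\lfloor a\rfloor$, and an element $\mathsf s$ incomparable with every $\lfloor a\rfloor$. We solve
$$E\cong\{\hat x\}+[E\to T'E]$$
with continuous functions and disjoint union. The solution is the inverse limit of the finite posets $E_0=\{\hat x,*\}$, ordered discretely, and $E_{n+1}=\{\hat x\}+[E_n\to T'E_n]$. The element $*$ is embedded as $\lambda x.\bot$. The atom $\hat x$ stands for a variable.

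Let $\mathcal N\subseteq T'E$ be the least set that contains $\mathsf s$ and $\lfloor\hat x\rfloor$, and that contains $\lfloor f\rfloor$ whenever it contains $f\hat x$. It is a union of Scott-open stages, so it is open. Define
$$m\cdot n=\begin{cases}fa&\text{if }m=\lfloor f\rfloor\text{ for a function }f\text{, and }n=\lfloor a\rfloor\\ \mathsf s&\text{otherwise, if }m,n\in\mathcal N\\ \bot&\text{in all remaining cases.}\end{cases}$$
This operation is continuous. The clauses of Section 3.2 define a denotation $[\![M]\!]'\rho$, again invariant under conversion. Let $\rho_x$ send every variable to $\hat x$.

**Theorem 7.1.** A term $M$ has a $\beta_V$-normal form iff $[\![M]\!]'\rho_x\in\mathcal N$. Hence the model never equates a $\lambda_V$-solvable term with an unsolvable one.

*Proof.* Call an application in normal form a *stuck*. By induction, every normal form denotes an element of $\mathcal N$ under $\rho_x$, and every stuck denotes $\mathsf s$. This proves one direction.

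For the other we repeat Section 4, with conversion in place of weak reduction. At every level:

- $\hat x\lhd V$ iff $V$ is a variable;
- $*$ and the functions are related only to abstractions;
- $\mathsf s\lhd M$ iff $M$ converts to a stuck.

These relations are invariant under conversion between values, which replaces the uniqueness of vwnfs. The proof of Lemma 4.1 then shows that a function $f$ satisfies $f\lhd V$ iff $V$ is an abstraction and $a\lhd W$ implies $fa\lhd VW$.

If $m\lhd M$ and $m\in\mathcal N$, then $M$ has a normal form. This is proved by induction on the stages of $\mathcal N$. The cases $\mathsf s$ and $\lfloor\hat x\rfloor$ are immediate. If $m=\lfloor f\rfloor$, then $M$ converts to some $\lambda x.P$. Then $f\hat x\lhd P$, so $P$ has a normal form.

We now prove $[\![M]\!]'\rho\lhd\theta M$ as before. The only new case is an application $m\cdot n$ that gives $\mathsf s$ by the second clause. Both parts then have normal forms. Either the first is a variable or a stuck, or the second is a stuck. So their application is a stuck.

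Hence $[\![M]\!]'\rho_x\lhd M$, which proves the other direction. The last statement follows because denotations are compositional. ∎

### 7.2. Two negative consequences

Let $\mathcal U\subseteq T'E$ be the least set that contains $\bot$, and that contains $\lfloor f\rfloor$ whenever it contains all values of $f$. It is disjoint from $\mathcal N$, and $m\in\mathcal U$ implies $m\cdot n\in\mathcal U$.

Call $M$ *hopeless* if $[\![M]\!]'\rho\in\mathcal U$ for all $\rho$. If $M$ is hopeless, so are $\lambda x.M$ and $MN$. By Theorem 7.1, hopeless terms are therefore unsolvable. A closed term without vwnf converts to neither a value nor a stuck, by Theorem 3.3. Since it is related by $\lhd$ to its denotation, it denotes $\bot$ and is hopeless.

The theory $\mathcal V$ of [GN16] extends $\lambda_V$ by equating closed unsolvables of the same order. It is stated there to be consistent. The following observation explains why we replaced it by full abstraction.

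**Proposition 7.2.** The theory $\mathcal V$ equates all closed terms.

*Proof.* The terms $A\equiv\lambda x.(\lambda yz.\Omega)(x\,\mathbf I)$ and $\lambda x.\Omega$ are hopeless. Their bodies denote $\bot$ under $\rho_x$, so both have order $1$. Hence $\mathcal V$ proves $A=\lambda x.\Omega$. Applying both sides to $\mathbf I$ gives $\lambda z.\Omega=\Omega$.

Closed terms without vwnf are unsolvable of order $0$, so $\mathcal V$ equates them with $\Omega$. Thus
$$\mathbf I=(\lambda u.\mathbf I)(\lambda z.\Omega)=(\lambda u.\mathbf I)\Omega=\Omega .$$
For every closed $M$ we then have $M=\mathbf I(\lambda u.M)\mathbf I=\Omega(\lambda u.M)\mathbf I=\Omega$. ∎

García-Pérez and Nogueira also expected an operational characterisation of their solvability [GN16, Sec. 7.5]. No strategy with a decidable stopping condition can provide one.

**Proposition 7.3.** There is no decidable set $\mathcal H$ of terms such that a term is $\lambda_V$-solvable iff it reduces to a member of $\mathcal H$.

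*Proof.* For a fresh variable $x$, let $P^x$ be $P$ with every application guarded:
$$y^x\equiv y,\qquad(\lambda y.P)^x\equiv\lambda y.P^x,\qquad(PQ)^x\equiv(\lambda w.P^x)(x\,\mathbf I)\,Q^x ,$$
where $w$ is fresh. Then $P^x$ is a normal form, and $[\mathbf I/x]P^x=_{\beta_V}P$. For closed $P$ put
$$P'\equiv(\lambda uv.\mathbf I)P,\qquad\qquad M_P\equiv(\lambda y.y(\lambda z.\Omega))\,(P')^x .$$
The only redex of $M_P$ is $\Omega$, so its only reduct is itself. If $P$ evaluates to a value, then $(\lambda x.M_P)\mathbf I=_{\beta_V}\mathbf I$, so $M_P$ is solvable.

Suppose that $P$ diverges, and fix $\rho$. If $[\![x\,\mathbf I]\!]'\rho$ has the form $\lfloor a\rfloor$, then $(P')^x$ has the same denotation as $P'$, namely $\bot$. Otherwise $(P')^x$ denotes $\bot$ or $\mathsf s$. The denotation of $\lambda y.y(\lambda z.\Omega)$ is not in $\mathcal N$, so in every case $M_P$ denotes $\bot$. Hence $M_P$ is hopeless.

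Thus $M_P\in\mathcal H$ iff the call-by-value evaluation of $P$ terminates, which is undecidable. ∎

## 8. Related work

The closest work is Laird's [Lai03, Lai05]. He constructs fully abstract models of unary PCF and of the closed untyped call-by-value calculus from monotone stable functions. He proves definability by retractions onto first-order types. The existence of a fully abstract model for $\lesssim_0$ is therefore his result. The plan of Section 5 follows his, and the first pass of Lemma 5.3 is in the spirit of his argument. The third outcome, the relation $\preceq$, the analysis by schedules and the second pass are what the open calculus requires in addition. Decidability of unary PCF is due to Loader [Loa98].

Using an error to observe evaluation order is the idea behind observable sequentiality [CCF94, Lai07]. Those models contain operators that interrupt a computation and then continue, which $\lambda_V$ cannot do. The relation $\preceq$ excludes them. Their errors also abort the whole computation, whereas a stuck operator in $\lambda_V$ leaves its operand running. This is why a map can have several maximal schedules.

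Cutting down a Scott model by logical relations goes back to Sieber [Sie92]. Deriving full abstraction from the definability of finite elements goes back to Milner [Mil77]. The treatment of variables as atoms in Section 7.1 resembles untyped normalisation by evaluation [FR05].

The call-by-value Scott model [EHR92] and the relational model [CG14, Gue19] identify $\mathbf B$ with $\Omega$. The relational model is adequate for extensions of $\lambda_V$ with further rules [CG14, AG22]. We know of no earlier model that is fully abstract for the unextended calculus on open terms.

Normal form bisimilarities [Las05, ALF23] distinguish one call from two identical calls. They do not characterise $\lesssim$, since $(\lambda u.M)M$ and $M$ have the same denotation in $D$ when $u$ is fresh.

## 9. Conclusions and future work

Weak reduction in $\lambda_V$ has an exact denotational semantics on open terms. The calculus describes continuous functions that preserve three relations on outcomes, and it defines all the finite ones. Stuck terms record the schedule of a computation. Forgetting the difference between getting stuck and diverging recovers the usual functional semantics.

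For full normal forms we have proved only adequacy. There a stuck call causes the body of every waiting abstraction to be normalised. A context therefore cannot freely keep a non-normalising value for later use, and the realisers of Section 5.4 no longer work. Whether that observation has an effectively presentable fully abstract model remains open.
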